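\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{{\bf A}}\newcommand{\bD}{{\bf D}}\newcommand{\bE}{{\bf E}}
\newcommand{\bF}{{\bf F}}\newcommand{\bH}{{\bf H}}\newcommand{\bI}{{\bf I}}
\newcommand{\bJ}{{\bf J}}\newcommand{\bK}{{\bf K}}\newcommand{\bM}{{\bf M}}
\newcommand{\bN}{{\bf N}}\newcommand{\bP}{{\bf P}}\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}\newcommand{\bT}{{\bf T}}\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}\newcommand{\bW}{{\bf W}}\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}\newcommand{\bZ}{{\bf Z}}\newcommand{\bo}{{\bf 0}}
\newcommand{\bv}{{\bf v}}\newcommand{\bx}{{\bf x}}\newcommand{\by}{{\bf y}}
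\newcommand{\bz}{{\bf z}}
\newcommand{\bDel}{\boldsymbol{\Delta}}\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\sS}{\mathcal{S}}\newcommand{\sE}{\mathcal{E}}

\begin{document}

\title{Secrecy Rate Maximization in Gaussian MIMO Wiretap Channels Is a Semidefinite Program and Takes $O(\sqrt m\log(m/\epsilon))$ Newton Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secrecy rate maximization in the Gaussian MIMO wiretap channel with $m$ transmit antennas is studied under $L$ linear power constraints (total, per-antenna or interference). The problem is not convex. Its known global algorithms come without an iteration bound that is uniform in the channel, and semidefinite formulations are available only for degraded channels or a single receive antenna. Here the general problem is reduced to one convex program with a linear objective, built from an average of MMSE matrices. The associated barrier function is proved to be self-concordant. This gives an algorithm that returns a covariance matrix whose achievable rate is within $\epsilon\min(1,C_s)$ of the secrecy capacity $C_s$ after $O(\sqrt{m+L}\log((m+L)/\epsilon))$ Newton steps. The bound is explicit and does not depend on the channel gains, the SNR or the numbers of receive and eavesdropper antennas. A semidefinite program with $O(\log\log\mathrm{SNR}+\log(1/\epsilon))$ blocks of order $2m$ is shown to attain a fraction $1-\epsilon$ of the capacity. Finally, the approximation is removed: for every channel, degraded or not, the capacity and an optimal covariance are obtained \textit{exactly} from one finite semidefinite program.
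\end{abstract}

\section{Introduction}

The Gaussian multiple-input multiple-output (MIMO) wiretap channel is a basic model of physical-layer security. Gaussian signaling achieves its secrecy capacity \cite{Khisti,Oggier,LiuShamai}, so what remains is to choose the transmit covariance matrix. This requires maximizing a difference of two log-determinants, which is not concave unless the channel is degraded. Under the total power constraint, closed-form solutions cover only special cases, see \cite{Loyka16}. Under a matrix constraint on the covariance, the capacity is given by generalized eigenvalues \cite{Bustin,LLPS}, but the constraint matrix then has to be optimized.

Loyka and Charalambous \cite{Loyka15} proposed a globally convergent barrier method for the minimax form $\max_{\bR}\min_{\bK}f(\bR,\bK)$ of the capacity \cite{Khisti,Oggier}, where $\bK$ is a noise covariance. For $m$ transmit, $n_1$ receive and $n_2$ eavesdropper antennas, they proved that $f$ is within $\max(m,n_1+n_2)/t$ of the capacity at the exact saddle point with barrier parameter $t$. This estimate concerns an upper bound on the rate, not the rate achieved, and the number of Newton steps is not bounded there. Dong, Loyka and Li \cite{Dong20} extended the method to interference constraints. They showed that the saddle point may then fail to give an optimal covariance, and added a bisection stage to find one. Their method is described as having polynomial complexity, but we know of no bound on its number of Newton steps that is uniform in the channel and the SNR. Local methods are supported by uniqueness results for stationary points and local maxima \cite{MukherjeeKKT,Lau}, which do not give such a bound either.

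A second line of work looks for a formulation that standard convex solvers accept. Semidefinite programs (SDPs) are known for a single receive antenna \cite{LiMa} and for degraded channels, see Mukherjee, Ottersten and Tran \cite{Mukherjee}. For non-degraded channels, \cite{Mukherjee} turns to iterative difference-of-convex and saddle-point methods, and \cite{Dong20} notes that no transformation to an equivalent convex problem is known.

The purpose of this paper is to settle both questions for the general channel under $L$ linear power constraints. There are three results.
\begin{enumerate}
\item The problem is equivalent to a convex program with a linear objective (Theorem~\ref{thm.convex}).
\item With $\nu=m+L$, at most $3+9\sqrt\nu\ln(64\nu^4/\epsilon)$ Newton steps produce a covariance whose \textit{achievable} rate is within $\epsilon\min(1,C_s)$ of the capacity $C_s$, for any channel and SNR (Theorem~\ref{thm.newton}).
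\item The problem is \textit{exactly} equivalent to a finite SDP (Theorem~\ref{thm.exact}). A much smaller SDP solves it to any prescribed accuracy (Proposition~\ref{prop.approx}).
\end{enumerate}

The starting point is the closed form of \cite{Bustin,LLPS}. Its concavity in the constraint matrix can already be read off the minimax form, and is enough for generic cutting-plane methods. The key to the Newton bound is a stronger property, a bound on the third derivative. It is proved by the complex-analytic method of Epstein \cite{Epstein}, which He, Saunderson and Fawzi \cite{He} used to establish self-concordance for quantum entropies. The approximate SDP combines Carlson's iteration for the logarithmic mean \cite{Carlson} with the square-root and quadrature technique of Fawzi, Saunderson and Parrilo \cite{FSP}. The exact SDP adds a moment relaxation in the spirit of \cite{Lasserre,HeltonNie}, which we prove to be tight.

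Section II describes the model and Section III gives the convex representation. Section IV presents the algorithm and its complexity, and Section V the semidefinite programs. The longer proofs are in the Appendix.

\section{Wiretap Channel Model}

The receiver and the eavesdropper observe
\begin{equation}
\by_1=\bH_1\bx+\boldsymbol\xi_1,\qquad \by_2=\bH_2\bx+\boldsymbol\xi_2,
\end{equation}
where $\bH_j$ is a known real $n_j\times m$ matrix and $\boldsymbol\xi_j$ is white Gaussian noise of unit variance. A prime denotes transposition, $|\cdot|$ the determinant, $\|\cdot\|_2$ the spectral norm, and $x_+=\max(x,0)$. Inequalities between symmetric matrices refer to the semidefinite order. Let $\bW_j=\bH_j'\bH_j$ and $\bDel=\bW_1-\bW_2$. A Gaussian input with covariance $\bR$ achieves the secrecy rate
\begin{equation}
C(\bR)=\frac12\ln\frac{|\bI+\bW_1\bR|}{|\bI+\bW_2\bR|}
\end{equation}
whenever this is positive. The feasible set is
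\begin{equation}\label{eq.S}
\sS=\{\bR\ge\bo:\ \tr(\bA_l\bR)\le1,\ l=1,\dots,L\},\qquad \bA_l\ge\bo,\quad \bA=\sum_l\bA_l>\bo .
\end{equation}
The total power constraint is the case $L=1$, $\bA_1=\bI/P$. Per-antenna and interference constraints are also of this form. Note that $\bR\le L\bA^{-1}$ on $\sS$. The secrecy capacity is \cite{Khisti,Oggier,LiuShamai,Dong18}
\begin{equation}\label{eq.Cs}
C_s=\max_{\bR\in\sS}C(\bR).
\end{equation}
Let $p$ be the number of positive eigenvalues of $\bDel$, so that $p\le\min(m,n_1)$. If $p=0$ then $C_s=0$, and we assume $p\ge1$ from now on.

\section{Convex Representation of Secrecy Capacity}

Write $\bR\ge\bo$ as $\bR=\bF\bF'$ with $\bF$ of full column rank. Choose a non-singular $\bU$ such that
\begin{equation}\label{eq.gevd}
\bU'(\bI+\bF'\bW_2\bF)\bU=\bI,\qquad \bU'(\bI+\bF'\bW_1\bF)\bU=\bGam=\diag(\gamma_i),
\end{equation}
with $\gamma_1\ge\gamma_2\ge\dots>0$, and let $\bV=\bF\bU$. Then $\bV'\bDel\bV=\bGam-\bI$. Hence at most $p$ of the $\gamma_i$ exceed 1, and exactly $p$ do if $\bR>\bo$. Let $\bU_+,\bV_+$ consist of the columns with $\gamma_i>1$, and define
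\begin{equation}\label{eq.G}
G(\bR)=\frac12\sum_{\gamma_i>1}\ln\gamma_i,\qquad \bQ(\bR)=\bV_+(\bU_+'\bU_+)^{-1}\bV_+' .
\end{equation}
Both are zero if there are no such columns. These are the capacity and the optimal covariance under the matrix constraint $\bR$ found in \cite{Bustin,LLPS}. The facts we need about them are proved below.

For $0\le\tau\le1$ let $\bW(\tau)=\tau\bW_1+(1-\tau)\bW_2\ge\bo$, and let
\begin{equation}\label{eq.M}
\bM_\tau(\bR)=\bF(\bI+\bF'\bW(\tau)\bF)^{-1}\bF'=\bV(\tau\bGam+(1-\tau)\bI)^{-1}\bV' .
\end{equation}
This is the MMSE matrix of a channel that interpolates between the eavesdropper ($\tau=0$) and the receiver ($\tau=1$). By the matrix inversion lemma and the Schur complement,
\begin{equation}\label{eq.LMI}
\bT\le\bM_\tau(\bR)\iff
\begin{bmatrix}\bR-\bT&\bR\bW(\tau)^{1/2}\\ \bW(\tau)^{1/2}\bR&\bI+\bW(\tau)^{1/2}\bR\bW(\tau)^{1/2}\end{bmatrix}\ge\bo .
\end{equation}
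The block matrix is affine in $(\bR,\bT)$ and non-decreasing in $\bR$. Thus \eqref{eq.LMI} is a linear matrix inequality (LMI), and $\bM_\tau$ is matrix-concave and non-decreasing. The same then holds for $\overline\bM(\bR)=\int_0^1\bM_\tau(\bR)\,d\tau$.

\begin{lemma}\label{lem.trace}
If $\bD=\diag(d_i)>\bo$, then
\begin{equation}
\max\{\tr(\bDel\bT):\ \bo\le\bT\le\bV\bD\bV'\}=\sum_id_i(\gamma_i-1)_+ .
\end{equation}
\end{lemma}
\begin{proof}
The feasible matrices are $\bT=\bV\bY\bV'$ with $\bo\le\bY\le\bD$, and $\tr(\bDel\bT)=\sum_i(\gamma_i-1)y_{ii}$. Each $y_{ii}$ lies in $[0,d_i]$, and a diagonal $\bY$ attains the stated value.
\end{proof}

\begin{thm}\label{thm.convex}
For any channel and any $\bR\ge\bo$,
\begin{equation}\label{eq.Grep}
G(\bR)=\tfrac12\max\{\tr(\bDel\bT):\ \bo\le\bT\le\overline\bM(\bR)\},
\end{equation}
so that $G$ is concave and non-decreasing. The secrecy capacity is the value of the convex program
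\begin{equation}\label{eq.convex}
C_s=\max_{\bR\in\sS}G(\bR)=\tfrac12\max\{\tr(\bDel\bT):\ \bR\in\sS,\ \bo\le\bT\le\overline\bM(\bR)\}.
\end{equation}
For every $\bR\in\sS$, the matrix $\bQ(\bR)$ is in $\sS$ and $C(\bQ(\bR))=G(\bR)$.
\end{thm}
\begin{proof}
By \eqref{eq.M}, $\overline\bM(\bR)=\bV\diag(d_i)\bV'$ with $d_i=\int_0^1(1+\tau(\gamma_i-1))^{-1}d\tau$. Since $d_i(\gamma_i-1)=\ln\gamma_i$, Lemma~\ref{lem.trace} gives \eqref{eq.Grep}. Concavity and monotonicity follow from those of $\overline\bM$.

The matrix $\bU_+(\bU_+'\bU_+)^{-1}\bU_+'$ is an orthogonal projector. Hence $\bo\le\bQ(\bR)\le\bR$, and $\bQ(\bR)\in\sS$ if $\bR\in\sS$. Moreover,
\begin{equation}
|\bI+\bW_j\bQ(\bR)|=|\bU_+'(\bI+\bF'\bW_j\bF)\bU_+|\,/\,|\bU_+'\bU_+|,
\end{equation}
so $C(\bQ(\bR))=G(\bR)$ by \eqref{eq.gevd}. Together with $C(\bR)=\frac12\sum_i\ln\gamma_i\le G(\bR)$, this proves \eqref{eq.convex}.
\end{proof}

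\begin{remark}
The map $\bQ(\cdot)$ converts any feasible point, optimal or not, into a covariance that achieves the objective value at that point. The bisection stage of \cite{Dong20} is therefore not needed.
\end{remark}

\section{Barrier Method for Secrecy Rate Maximization}

We apply Newton's method to $G$. It has $m(m+1)/2$ variables, compared with $m(m+1)/2+n_1n_2$ in the minimax method.

\subsection{Gradient, Hessian and self-concordance}

For $\bR>\bo$ we have $\gamma_p>1\ge\gamma_{p+1}$ (the second inequality is void if $p=m$). This gap makes $G$ real-analytic on $\bR>\bo$. Let $\bN=\bR^{-1}\bV$, with columns ${\bf n}_i$, and let $\tilde x_{ij}={\bf n}_i'\bX{\bf n}_j$ for a symmetric $\bX$. As shown in the Appendix,
\begin{align}
\nabla G&=\frac12\sum_{i\le p}(1-\gamma_i^{-1})\,{\bf n}_i{\bf n}_i',\label{eq.grad}\\
D^2G[\bX,\bX]&=-2\tr(\nabla G\,\bX\bR^{-1}\bX)+\frac12\sum_{i,j\le p}\Big(1-\frac1{\gamma_i\gamma_j}\Big)\tilde x_{ij}^2
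+\sum_{i\le p<j}\frac{(\gamma_i-1)^2}{\gamma_i(\gamma_i-\gamma_j)}\tilde x_{ij}^2 .\label{eq.hess}
\end{align}
One generalized eigendecomposition thus gives both derivatives. The complexity bound rests on the following inequality, in which the channel does not appear.

\begin{lemma}\label{lem.third}
For any $\bR>\bo$ and any symmetric $\bX$,
\begin{equation}
\big|D^3G(\bR)[\bX,\bX,\bX]\big|\le-3\,\|\bR^{-1/2}\bX\bR^{-1/2}\|_2\;D^2G(\bR)[\bX,\bX].
\end{equation}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Let $\nu=m+L$, and define on the interior of $\sS$
\begin{equation}
B(\bR)=-\ln|\bR|-\sum_l\ln(1-\tr(\bA_l\bR)),\qquad \phi_t(\bR)=-tG(\bR)+B(\bR).
\end{equation}
We use the following standard facts, see \cite[Ch.~5]{Nesterov} and \cite[Sec.~9.6]{Boyd}. A convex function $\phi$ that tends to infinity at the boundary of its domain is \textit{self-concordant} if $|D^3\phi[\bX,\bX,\bX]|\le2(D^2\phi[\bX,\bX])^{3/2}$. Suppose that its Hessian is positive definite, and let $\delta(\phi,\bR)$ be the norm of $\nabla\phi$ in the inverse Hessian metric.
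\begin{itemize}
\item[(N1)] If $\delta=\delta(\phi,\bR)<1$, a full Newton step stays in the domain and gives a point with decrement at most $(\delta/(1-\delta))^2$. In particular, $\delta\le1/4$ is reduced to at most $1/9$.
\item[(N2)] If $\delta(\phi,\bR)\le0.68$, then $\phi(\bR)-\inf\phi\le\delta(\phi,\bR)^2$.
\item[(N3)] $B$ is self-concordant. Let $\|\bX\|_{\bR}^2=D^2B(\bR)[\bX,\bX]$, with dual norm $\|\cdot\|_{\bR}^*$. Then $\|\nabla B(\bR)\|_{\bR}^*\le\sqrt\nu$, and $\|\bX\|_{\bR}\le1$ implies $\bR\pm\bX\in\sS$.
\end{itemize}

\begin{prop}\label{prop.sc}
For every $t\ge0$, the function $\phi_t$ is self-concordant. If $t>0$ and $\delta(\phi_t,\bR)\le1/9$, then
\begin{equation}\label{eq.gap}
C_s-C(\bQ(\bR))\le2\nu/t .
\end{equation}
\end{prop}
\begin{proof}
Let $a^2=-tD^2G[\bX,\bX]$ and $b=\|\bX\|_{\bR}\ge\|\bR^{-1/2}\bX\bR^{-1/2}\|_2$. By Lemma~\ref{lem.third} and (N3),
\begin{equation}
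|D^3\phi_t[\bX,\bX,\bX]|\le3a^2b+2b^3\le2(a^2+b^2)^{3/2},
\end{equation}
where the last step is checked by squaring. Since $G$ is bounded on $\sS$, $\phi_t$ tends to infinity at the boundary. This proves the first claim.

Let $\bR^*$ maximize $G$ on $\sS$, and let $\bY=(\bR+\bR^*)/2$. Then $\bY\ge\bR/2$, and each scalar slack at $\bY$ is at least half of that at $\bR$. Hence $B(\bY)\le B(\bR)+\nu\ln2$. Also, $G(\bY)\ge(G(\bR)+C_s)/2$. By (N2), $\phi_t(\bR)\le\phi_t(\bY)+1/81$, so that
\begin{equation}
t(C_s-G(\bR))\le2\nu\ln2+2/81\le2\nu .
\end{equation}
Theorem~\ref{thm.convex} now gives \eqref{eq.gap}.
\end{proof}

\subsection{The algorithm and its convergence}

Let $\bR_0=\bA^{-1}/(m+1)$ and $B_\theta(\bR)=B(\bR)-\theta\tr(\nabla B(\bR_0)\bR)$. Since $\tr(\bA_l\bR_0)\le m/(m+1)$, the point $\bR_0$ is interior. Algorithm~\ref{alg} is a two-stage path-following scheme of the usual kind \cite{Nesterov} and uses no line search. Under the total power constraint alone, $\nabla B(\bR_0)=\bo$ and Stage 1 can be skipped.

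\begin{algorithm}
\caption{Barrier method for secrecy rate maximization}\label{alg}
\begin{algorithmic}
\Require $0<\epsilon<1$. Set $\mu=1+1/(8\sqrt\nu)$, $\bR=\bR_0$, $\theta=1$.
\State 1. While $\theta>1/(8mL)$: set $\theta:=\theta/\mu$ and make one Newton step for $B_\theta$.
\State 2. Set $g:=\tr(\bR\nabla G(\bR))$, $t:=1/(16g)$ and make one Newton step for $\phi_t$.
\State 3. While $2\nu/t>\epsilon\min(1,g)$: set $t:=\mu t$ and make one Newton step for $\phi_t$.
\State 4. Return $\bQ=\bQ(\bR)$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm.newton}
For any channel, degraded or not, and any feasible set \eqref{eq.S}, Algorithm~\ref{alg} stops after at most
\begin{equation}\label{eq.steps}
3+9\sqrt\nu\,\ln(64\nu^4/\epsilon)
\end{equation}
Newton steps. It returns $\bQ\in\sS$ with $C_s-C(\bQ)\le\epsilon\min(1,C_s)$.
\end{thm}
\begin{proof}
We show that the decrement is at most $1/4$ before each Newton step. By (N1), it is then at most $1/9$ after the step.

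\textit{Stage 1.} Initially $\nabla B_1(\bR_0)=\bo$. Since $\nabla B_{\theta/\mu}=\mu^{-1}\nabla B_\theta+(1-\mu^{-1})\nabla B$, (N3) shows that the decrement after the update of $\theta$ is at most $1/9+1/8<1/4$.

\textit{Stage 2.} For $\bY\in\sS$,
\begin{equation}
\tr(\nabla B(\bR_0)\bY)=\sum_l\Big(\frac1{1-\tr(\bA_l\bR_0)}-m-1\Big)\tr(\bA_l\bY)\in[-mL,0].
\end{equation}
Taking $\bY=\bR\pm\bX$ with $\|\bX\|_{\bR}\le1$ gives $\|\nabla B(\bR_0)\|_{\bR}^*\le mL/2$. Such $\bX$ satisfy $-\bR\le\bX\le\bR$, and $\nabla G\ge\bo$, so $\|\nabla G(\bR)\|_{\bR}^*\le g$. By \eqref{eq.grad} and ${\bf n}_i'\bR{\bf n}_i=(\bU'\bU)_{ii}\le1$, we have $0<g\le p/2$. By concavity and $G(\bo)=0$, we also have $g\le G(\bR)\le C_s$. Finally, $\nabla^2\phi_t\ge\nabla^2B$, so that
\begin{equation}
\delta(\phi_t,\bR)\le\delta(B_\theta,\bR)+\frac{\theta mL}2+tg\le\frac19+\frac1{16}+\frac1{16}<\frac14 .
\end{equation}

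\textit{Stage 3.} We have $\nabla\phi_{\mu t}=\mu\nabla\phi_t-(\mu-1)\nabla B$ and $\nabla^2\phi_{\mu t}\ge\nabla^2\phi_t\ge\nabla^2B$. Hence
\begin{equation}
\delta(\phi_{\mu t},\bR)\le\mu/9+(\mu-1)\sqrt\nu\le1/4 .
\end{equation}

At termination, Proposition~\ref{prop.sc} bounds the gap by $\epsilon\min(1,g)\le\epsilon\min(1,C_s)$. Stage 1 takes at most $\lceil\ln(8mL)/\ln\mu\rceil$ steps. After $n$ steps of Stage 3 we have $2\nu/t=32\nu g\mu^{-n}$. Since $\max(1,g)\le m$, this stage takes at most $\lceil\ln(32\nu m/\epsilon)/\ln\mu\rceil$ steps. The bound \eqref{eq.steps} follows from $\ln\mu\ge1/(9\sqrt\nu)$ and $m^2L\le\nu^3/4$.
\end{proof}

Each step needs one generalized eigendecomposition of order $m$ and the solution of one positive definite system with $m(m+1)/2$ unknowns. For total or per-antenna constraints, or both, $\nu\le2m+1$ and the number of steps is $O(\sqrt m\log(m/\epsilon))$. The guarantee is both absolute and relative, so it is informative at high and at low SNR.

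\section{Semidefinite Representation of Secrecy Capacity}

The only part of \eqref{eq.convex} that is not an LMI is the integral $\overline\bM$. We first replace it by a short chain of matrix means, and then remove the resulting error.

\subsection{A chain of matrix means}

For $0<\tau<1$, let
\begin{equation}
\mathcal H_\tau(\bX,\bY,\bT)=\begin{bmatrix}\bX/\tau-\bT&-\bT\\-\bT&\bY/(1-\tau)-\bT\end{bmatrix}.
\end{equation}
Two extremal properties are used, see \cite[Sec.~4.1]{Bhatia}. For $\bX,\bY>\bo$ and symmetric $\bT$, the inequality $\mathcal H_\tau(\bX,\bY,\bT)\ge\bo$ is equivalent to $\bT\le(\tau\bX^{-1}+(1-\tau)\bY^{-1})^{-1}$. The largest symmetric $\bZ$ with $\left[\begin{smallmatrix}\bX&\bZ\\\bZ&\bY\end{smallmatrix}\right]\ge\bo$ is the geometric mean of $\bX$ and $\bY$, which is $(\bX\bY)^{1/2}$ if they commute.

Fix $k\ge0$. Consider the following LMIs in $\bR$ and in $m\times m$ matrices $\bX_j,\bY_j,\bZ_j\ge\bo$, where $j=0,\dots,k-1$ in the second line:
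\begin{equation}\label{eq.chain}
\begin{gathered}
\bX_0\le\bM_1(\bR),\qquad\bY_0\le\bM_0(\bR),\\
\begin{bmatrix}\bX_j&\bZ_j\\\bZ_j&\bY_j\end{bmatrix}\ge\bo,\qquad
\mathcal H_{1/2}(\bX_j,\bZ_j,\bX_{j+1})\ge\bo,\qquad
\mathcal H_{1/2}(\bY_j,\bZ_j,\bY_{j+1})\ge\bo .
\end{gathered}
\end{equation}
Let $\bz=\bz(\bR)\in\mathbb R^p$ have entries $z_i=(\gamma_i^{2^{-k}}-1)_+$, padded with zeros if necessary. Since $\bR\le L\bA^{-1}$ on $\sS$, we have
\begin{equation}\label{eq.z}
\sum_i\ln(1+z_i)=2^{1-k}G(\bR),\qquad \gamma_i\le\bar\gamma:=1+L\,\lambda_{\max}(\bA^{-1}\bW_1).
\end{equation}
Under the total power constraint, $\bar\gamma=1+P\lambda_{\max}(\bW_1)$.

\begin{lemma}\label{lem.chain}
Fix $\bR\ge\bo$ and $0<\tau<1$. Subject to \eqref{eq.chain}, $\bT\ge\bo$ and $\mathcal H_\tau(\bX_k,\bY_k,\bT)\ge\bo$,
\begin{equation}
\max\ 2^{-k}\tr(\bDel\bT)=\sum_{i=1}^p\frac{z_i}{1+\tau z_i}.
\end{equation}
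One choice of the $\bX_j,\bY_j,\bZ_j$ is optimal for all $\tau$.
\end{lemma}
\begin{proof}
By induction, every variable lies between $\bo$ and a multiple of $\bV\bV'$. It is therefore of the form $\bV(\cdot)\bV'$, and we mark the middle factor with a tilde. The factors $\bV$ cancel from the LMIs because $\bV$ has full column rank. Define diagonal matrices by $\bD_0=\bGam$, $\bE_0=\bI$ and Carlson's recursion \cite{Carlson}
\begin{equation}
\bD_{j+1}=\tfrac12\big(\bD_j+(\bD_j\bE_j)^{1/2}\big),\qquad\bE_{j+1}=\tfrac12\big(\bE_j+(\bD_j\bE_j)^{1/2}\big).
\end{equation}
Each step halves the difference and takes the square root of the ratio. Hence $\bD_k-\bE_k=2^{-k}(\bGam-\bI)$ and $\bD_k\bE_k^{-1}=\bGam^{2^{-k}}$.

The block inequalities remain true when their first two matrix arguments are increased. So \eqref{eq.M}, the two extremal properties and induction give
\begin{equation}
\tilde\bX_j\le\bD_j^{-1},\qquad\tilde\bY_j\le\bE_j^{-1},\qquad\tilde\bZ_j\le(\bD_j\bE_j)^{-1/2},
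\end{equation}
and equality in all of these is feasible. The attainable $\bT$ are therefore exactly those with $\bo\le\tilde\bT\le(\tau\bD_k+(1-\tau)\bE_k)^{-1}$. Lemma~\ref{lem.trace} completes the proof.
\end{proof}

\begin{prop}\label{prop.approx}
Consider the SDP
\begin{equation}\label{eq.approx}
\max\ \tfrac12\tr(\bDel\bT)\quad\text{s.t.}\quad\bR\in\sS,\ \eqref{eq.chain},\ \bT\ge\bo,\ \mathcal H_{1/2}(\bX_k,\bY_k,\bT)\ge\bo,
\end{equation}
which has $3k+3$ blocks of order $2m$ besides the positivity and power constraints. If $\hat C$ is its value and $\hat\bR$ is an optimal $\bR$, then
\begin{equation}
\big(1-4^{-k}(\ln\bar\gamma)^2/12\big)\,C_s\le\hat C\le C(\bQ(\hat\bR))\le C_s .
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem.chain}, the optimal value for fixed $\bR$ is $2^k\sum_{\gamma_i>1}\tanh(2^{-k-1}\ln\gamma_i)$. For $y\ge0$ we have $y(1-y^2/3)\le\tanh y\le y$. This value therefore lies between $(1-4^{-k}(\ln\bar\gamma)^2/12)G(\bR)$ and $G(\bR)$, and Theorem~\ref{thm.convex} applies.
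\end{proof}

Thus $k\ge\log_2\ln\bar\gamma+\frac12\log_2(1/\epsilon)$ is enough for relative accuracy $\epsilon$.

\subsection{An exact semidefinite program}

No fixed quadrature rule integrates $z/(1+\tau z)$ exactly for all $z$. However, only $p$ values $z_i$ occur in Lemma~\ref{lem.chain}. We show that $\prod_i(1+z_i)$ can be recovered from $2p$ of the sums in that lemma by a further SDP, which depends on $p$ only.

Let $\tau_1,\dots,\tau_{2p}\in(0,1)$ be the Gauss--Legendre nodes and let $q(x)=\prod_n(1+\tau_nx)$. For $\bx\in\mathbb R^p$ define
\begin{equation}
h_n(\bx)=\sum_i\frac{x_i}{1+\tau_nx_i},\qquad\Pi(\bx)=\prod_i(1+x_i),\qquad\Phi=1-\frac1\Pi,\qquad\Omega=\Pi^2\prod_iq(x_i).
\end{equation}
For $\rho>0$ we need three further objects:
\begin{itemize}
\item $\mathcal F$, the span of $1$, $\Pi$ and the powers $x_i^j$ with $i,j\le p$;
\item $\mathcal L$, the finite set of polynomials $\rho^{e_1+\dots+e_p}\pm x_1^{e_1}\cdots x_p^{e_p}$ with $0\le e_i\le2p+2$;
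\item $\mathcal U$, the space of functions $u/\Omega$, where $u$ is a polynomial of degree at most $4p+2$ in each variable.
\end{itemize}
The space $\mathcal U$ contains $1$, $\Phi$ and all $h_n$. Call a linear functional $\sE$ on $\mathcal U$ \textit{admissible} if
\begin{equation}\label{eq.adm}
\sE[1]=1,\qquad\sE[\ell f^2/\Omega]\ge0\quad\text{for all }\ell\in\mathcal L,\ f\in\mathcal F .
\end{equation}
For each $\ell$, the inequality says that a quadratic form on $\mathcal F$, linear in $\sE$, is positive semi-definite. So \eqref{eq.adm} is a finite system of LMIs, each of order at most $p^2+2$.

\begin{lemma}\label{lem.moment}
There is $\rho>0$, depending only on $p$, such that for every $\bz\in[0,\rho]^p$,
\begin{equation}
\max\{\sE[\Phi]:\ \sE\text{ admissible},\ \sE[h_n]\le h_n(\bz),\ n=1,\dots,2p\}=\Phi(\bz).
\end{equation}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

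\begin{thm}\label{thm.exact}
Take any channel and any feasible set \eqref{eq.S}. Let $\rho$ be as in Lemma~\ref{lem.moment}, and let $k\ge0$ be an integer with $2^k\ge\ln\bar\gamma/\ln(1+\rho)$. Let $\varphi^*$ be the value of the SDP
\begin{equation}\label{eq.exact}
\begin{aligned}
\max\ \ &\sE[\Phi]\\
\text{s.t.}\ \ &\bR\in\sS,\ \ \eqref{eq.chain},\ \ \eqref{eq.adm},\\
&\bT_n\ge\bo,\ \ \mathcal H_{\tau_n}(\bX_k,\bY_k,\bT_n)\ge\bo,\ \ \sE[h_n]\le2^{-k}\tr(\bDel\bT_n),\quad n=1,\dots,2p .
\end{aligned}
\end{equation}
Then
\begin{equation}
C_s=-2^{k-1}\ln(1-\varphi^*).
\end{equation}
The maximum in \eqref{eq.exact} is attained, and $\bQ(\bR^*)$ achieves $C_s$ for every optimal $\bR^*$.
\end{thm}
\begin{proof}
Fix $\bR\in\sS$. By \eqref{eq.z} and the choice of $k$, $\bz=\bz(\bR)$ lies in $[0,\rho]^p$. By Lemma~\ref{lem.chain}, $2^{-k}\tr(\bDel\bT_n)\le h_n(\bz)$, and equality can be attained for all $n$ at once. By Lemma~\ref{lem.moment} and \eqref{eq.z}, the maximum over all variables other than $\bR$ is
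\begin{equation}\label{eq.fixedR}
\Phi(\bz)=1-\exp(-2^{1-k}G(\bR)).
\end{equation}
This is a strictly increasing function of $G(\bR)$, and Theorem~\ref{thm.convex} gives the result.
\end{proof}

\begin{remark}
The system \eqref{eq.adm} has size $2^{O(p\log(2p))}$ and does not depend on the channel gains. The rest of \eqref{eq.exact} consists of $O(k+p)$ blocks of order at most $2m$ and the power constraints, and $k$ grows only as $\log\log\bar\gamma$. Theorem~\ref{thm.exact} is thus a structural result. Algorithm~\ref{alg} and the SDP \eqref{eq.approx} are the ones meant for computation.
\end{remark}

\begin{remark}
For $p\le2$, and in particular for two receive antennas, there is a small exact formulation valid at any SNR. Replace $\gamma_i$ by $\max(\gamma_i,1)$, padding with ones, so that $e^{2G}=(\gamma_1+\gamma_2)/(\gamma_1^{-1}+\gamma_2^{-1})$. Lemma~\ref{lem.trace} then gives
\begin{equation}
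e^{2C_s}=\max\Big\{\frac{2+\tr(\bDel\bT_0)}{2-\tr(\bDel\bT_1)}:\ \bR\in\sS,\ \bo\le\bT_0\le\bM_0(\bR),\ \bo\le\bT_1\le\bM_1(\bR)\Big\}.
\end{equation}
The denominator is positive on the feasible set, and dividing all variables by it turns this into an SDP.
\end{remark}

\subsection{Dual problem}

Consider minimizing $\tr\bR$ over $\bR\in\sS$ subject to $C(\bR)\ge R_s$. Since $C\le G$, $\bQ(\bR)\le\bR$ and $C(\bQ(\bR))=G(\bR)$, the constraint can be replaced by the convex one $G(\bR)\ge R_s$. The map $\bQ(\cdot)$ then recovers an optimal covariance. By \eqref{eq.fixedR}, this problem is also exactly an SDP: minimize $\tr\bR$ subject to the constraints of \eqref{eq.exact} and $\sE[\Phi]\ge1-\exp(-2^{1-k}R_s)$.

\section{Conclusion}

Secrecy rate maximization over any Gaussian MIMO wiretap channel with linear power constraints is equivalent to a convex program, and indeed to a finite SDP. A covariance that achieves the capacity within $\epsilon$, in both the absolute and the relative sense, is found in $O(\sqrt\nu\log(\nu/\epsilon))$ Newton steps, regardless of the channel gains and the SNR.

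The step count assumes exact arithmetic, and we have not studied finite-precision effects. The exact SDP is exponentially large in $p$, and its constant $\rho$ is shown to exist but is not computed. We do not know whether, for $p\ge3$, there is an exact SDP of size polynomial in $p$, or one whose size does not depend on the SNR at all.

\section{Appendix}

\subsection{Gradients and Hessians}

For $\bR>\bo$ let $\bP=\bR^{-1}$. Then \eqref{eq.gevd} reads $\bV'(\bP+\bW_2)\bV=\bI$ and $\bV'(\bP+\bW_1)\bV=\bGam$. Perturb $\bP$ by $d\bP$ and let $\bE=\bV'd\bP\,\bV$, with entries $e_{ij}$. The new $\gamma_i$ are the eigenvalues of the pencil $(\bGam+\bE,\bI+\bE)$.

Because of the gap after $\gamma_p$, the eigenspace of the $p$ largest eigenvalues is the range of $\bZ=[\bI,\bY']'$, with $\bY$ analytic in $\bE$. Its invariance gives
\begin{equation}\label{eq.Y}
y_{ji}=-\frac{\gamma_i-1}{\gamma_i-\gamma_j}\,e_{ij}+O(\|\bE\|_2^2),\qquad i\le p<j .
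\end{equation}
The new value of $2G$ is $\ln|\bZ'(\bGam+\bE)\bZ|-\ln|\bZ'(\bI+\bE)\bZ|$. Up to third-order terms, its increment is
\begin{equation}
\sum_{i\le p}(\gamma_i^{-1}-1)e_{ii}+\frac12\sum_{i,j\le p}\Big(1-\frac1{\gamma_i\gamma_j}\Big)e_{ij}^2-\sum_{i\le p<j}\frac{2(\gamma_i-1)e_{ij}y_{ji}+(\gamma_i-\gamma_j)y_{ji}^2}{\gamma_i}.
\end{equation}
Replacing $\bR$ by $\bR+\bX$ corresponds to $\bE=-\bN'\bX\bN+\bN'\bX\bP\bX\bN+O(\|\bX\|_2^3)$. Substituting this and \eqref{eq.Y} gives \eqref{eq.grad} and \eqref{eq.hess}.

\subsection{Proof of Lemma \ref{lem.third}}

Replacing $\bW_j$ by $\bR^{1/2}\bW_j\bR^{1/2}$ and $\bX$ by $\bR^{-1/2}\bX\bR^{-1/2}$, we may assume $\bR=\bI$. By homogeneity we may assume $\|\bX\|_2=1$. Let $\psi(u)=2G(\bI+u\bX)$ for $|u|<1$. We must show that $|\psi'''(0)|\le-3\psi''(0)$, where primes on $\psi$ denote derivatives.

For complex $\zeta\notin[-1,1]$ let $\bP=(\bI+\bX/\zeta)^{-1}$. For a complex vector $\bv\ne\bo$ and $0\le\tau\le1$, let $b_\tau=\bv^*(\bP+\bW(\tau))\bv$. We use two regions of $\zeta$.
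\begin{itemize}
\item[(a)] If $\operatorname{Im}\zeta>0$, then $\operatorname{Im}(b_\tau/\zeta)<0$. This is because $\bP/\zeta=(\zeta\bI+\bX)^{-1}$ and $\bW(\tau)\ge\bo$.
\item[(b)] If $|\zeta|>1$, including $\zeta=\infty$, then $\operatorname{Re}b_\tau>0$. This is because $\bP$ is normal and its eigenvalues have positive real parts.
\end{itemize}
In both regions $b_\tau\ne0$, so $\bP+\bW_2$ is non-singular. Write $\bDel=\bE\bJ\bE'$, where $\bE$ is real of full column rank and $\bJ$ is diagonal with entries $\pm1$. The matrix
\begin{equation}
\bK(\zeta)=\bJ\bE'(\bP+\bW_2)^{-1}\bE
\end{equation}
is holomorphic in both regions.

Let $\bK\by=\lambda\by$ with $\by\ne\bo$, and put $\bv=(\bP+\bW_2)^{-1}\bE\by\ne\bo$. Then $\bJ\bE'\bv=\lambda\by$, so $\bDel\bv=\lambda(\bP+\bW_2)\bv$. The real number $d=\bv^*\bDel\bv$ therefore equals $\lambda b_0$. If $\lambda$ were zero, we would have $\bE'\bv=\bo$ and $b_0=\bv^*\bE\by=0$, which is impossible. Hence $d\ne0$.

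Next, $1+\tau\lambda=b_\tau/b_0\ne0$ for $0\le\tau\le1$. So $\lambda\notin(-\infty,-1]$, and the principal logarithm satisfies
\begin{equation}
\lambda=\frac d{b_0},\qquad\ln(1+\lambda)=\int_0^1\frac{\lambda\,d\tau}{1+\tau\lambda}=d\int_0^1\frac{d\tau}{b_\tau}.
\end{equation}
In region (a), it follows that $\operatorname{Im}(\zeta\lambda)$ and $\operatorname{Im}(\zeta\ln(1+\lambda))$ both have the sign of $d$. In region (b), $\operatorname{Re}\lambda$ has the sign of $d$.

Let $\Lambda(\zeta)$ be the sum of $\ln(1+\lambda)$ over the eigenvalues with $d>0$, counted with algebraic multiplicity. In each region, these eigenvalues are separated from the others by a line that contains no eigenvalue. By Cauchy's integral formula, $\Lambda$ is holomorphic in both regions, including at infinity. For real $\zeta$ with $|\zeta|>1$, the numbers $1+\lambda$ are the $\gamma_i\ne1$ of $\bI+\bX/\zeta$. Hence $\Lambda(\zeta)=\psi(1/\zeta)$ there.

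The function $\chi(\zeta)=\zeta\Lambda(\zeta)$ thus has non-negative imaginary part in the upper half-plane. It is also real and analytic on $\mathbb R\setminus[-1,1]$. By Nevanlinna's theorem \cite[Ch.~II]{Donoghue}, any such function has the form
\begin{equation}
\chi(\zeta)=a\zeta+b+\int_{[-1,1]}\frac{d\sigma(x)}{x-\zeta}
\end{equation}
with a finite non-negative measure $\sigma$. Comparing the coefficients of $\zeta^{-1}$ and $\zeta^{-2}$ at infinity gives
\begin{equation}
\psi''(0)=-2\int d\sigma(x),\qquad\psi'''(0)=-6\int x\,d\sigma(x).
\end{equation}
Since $|x|\le1$, the claim follows. \hfill$\square$

\subsection{Proof of Lemma \ref{lem.moment}}

For $\bz\in[0,\rho]^p$, evaluation at $\bz$ is admissible and attains $\Phi(\bz)$. For the converse, we construct a certificate that uses only the inequalities in \eqref{eq.adm}.

Below, ``analytic'' means real-analytic near the origin in all variables, including $\bz$. We use the Weierstrass division theorem \cite[Ch.~II]{Gunning} in the following form. Let $w$ be a monic polynomial of degree $r$ in $x$, whose other coefficients are analytic in the remaining variables and vanish at the origin. Then every analytic function is uniquely the sum of an analytic multiple of $w$ and a polynomial in $x$ of degree less than $r$ with analytic coefficients. Let $\pi(x)=\prod_j(x-z_j)$.

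\textit{Step 1: multipliers.} For a constant $c\ge0$, divide $q(x)[\ln(1+x)+c\pi(x)^2]$ by $x\pi(x)^2$. Denote the remainder by $q(x)\eta(x)$. It has degree at most $2p$, so partial fractions give
\begin{equation}\label{eq.eta}
\eta(x)=\beta+\sum_{n=1}^{2p}\frac{\alpha_nx}{1+\tau_nx},\qquad\eta(x)-\ln(1+x)=\omega(x)\pi(x)^2 .
\end{equation}
Here $\omega$ is analytic with $\omega(0)=c$, and the $\alpha_n$ are analytic in $\bz$ and affine in $c$.

At $\bz=\bo$ and $c=0$, $\eta$ is the unique function of this form that agrees with $\ln(1+x)=\int_0^1x(1+\tau x)^{-1}d\tau$ through order $x^{2p}$. The Gauss--Legendre rule is exact for polynomials in $\tau$ of degree at most $2p-1$. So in this case the $\alpha_n$ are its weights, which are positive. Fix $c>0$ small enough that all $\alpha_n$ are still positive at $\bz=\bo$.

\textit{Step 2: an analytic certificate.} Define
\begin{equation}\label{eq.Sigma}
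\Sigma(\bx)=\sum_n\alpha_n[h_n(\bx)-h_n(\bz)]-\Pi(\bz)[\Phi(\bx)-\Phi(\bz)].
\end{equation}
Let $f_0=\Pi(\bx)-\Pi(\bz)$ and $f_i=\pi(x_i)$ for $i=1,\dots,p$. For fixed $\bz$, these belong to $\mathcal F$. Put $y=f_0/\Pi(\bx)$. Then
\begin{equation}
\Pi(\bz)[\Phi(\bx)-\Phi(\bz)]=y,\qquad\ln\frac{\Pi(\bx)}{\Pi(\bz)}=-\ln(1-y)=y+\kappa(y)y^2,
\end{equation}
where $\kappa$ is analytic and $\kappa(0)=1/2$. The first sum in \eqref{eq.Sigma} equals $\sum_i[\eta(x_i)-\eta(z_i)]$. Using \eqref{eq.eta} and $\pi(z_i)=0$, we obtain $\Sigma=\sum_{i\ge1}\omega(x_i)f_i^2+\kappa(y)y^2$. Hence
\begin{equation}
\Omega\Sigma=\sum_{i=0}^pc_if_i^2,
\end{equation}
where the $c_i$ are analytic in $(\bx,\bz)$ and positive at the origin. Note that $\Omega\Sigma$ is a polynomial in $\bx$ of degree at most $2p+2$ in each variable.

\textit{Step 3: a polynomial certificate.} Divide $c_0$ successively by $f_1^2,\dots,f_p^2$, in the variables $x_1,\dots,x_p$. This gives
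\begin{equation}
c_0=\tilde c_0+\sum_{i\ge1}u_if_i^2,
\end{equation}
where the $u_i$ are analytic and $\tilde c_0$ is a polynomial in $\bx$ of degree less than $2p$ in each variable. At the origin, $\tilde c_0=c_0>0$. The function
\begin{equation}\label{eq.P1}
\mathcal P=\Omega\Sigma-\tilde c_0f_0^2=\sum_{i\ge1}(c_i+u_if_0^2)f_i^2
\end{equation}
is a polynomial in $\bx$ of degree at most $2p+2$ in each variable. Ordinary long division by the monic polynomials $f_i^2$ gives
\begin{equation}\label{eq.P2}
\mathcal P=\sum_{i\ge1}\tilde c_if_i^2+\mathcal R .
\end{equation}
In each variable $x_j$, the polynomials $\tilde c_i$ have degree at most $2p+2$ and $\mathcal R$ has degree less than $2p$. Their coefficients are analytic in $\bz$.

We claim that $\mathcal R=0$. By \eqref{eq.P1} and \eqref{eq.P2}, $\mathcal R$ is an analytic combination of $f_1^2,\dots,f_p^2$. Take a small $\bz$ with distinct entries. Then $\mathcal R$ and all its derivatives of order at most one in each variable vanish on the grid $\{z_1,\dots,z_p\}^p$. Hermite interpolation, applied one variable at a time, gives $\mathcal R=0$. By continuity, this holds for all small $\bz$.

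At $\bz=\bo$ we have $f_i^2=x_i^{2p}$. Compare the coefficients of the monomial $x_i^{2p}$ in \eqref{eq.P1} and \eqref{eq.P2}. Since $f_0$ vanishes at the origin, we get $\tilde c_i=c_i>0$ there. In summary, for all small $\bz$ we have the polynomial identity
\begin{equation}\label{eq.cert}
\Omega\Sigma=\sum_{i=0}^p\tilde c_if_i^2,
\end{equation}
and each $\tilde c_i$ has a positive constant term at $\bz=\bo$.

\textit{Step 4: choice of $\rho$.} Write $\tilde c_i=\sum_e\tilde c_{i,e}(\bz)\bx^e$, and let $|e|=e_1+\dots+e_p$. By continuity, there is $\rho>0$ such that, for all $\bz\in[0,\rho]^p$, \eqref{eq.cert} holds, all $\alpha_n\ge0$, and
\begin{equation}
\tilde c_{i,0}(\bz)\ge\sum_{e\ne0}|\tilde c_{i,e}(\bz)|\,\rho^{|e|},\qquad i=0,\dots,p .
\end{equation}
This $\rho$ depends only on $p$. Each $\tilde c_i$ is then a non-negative combination of the polynomials $\rho^{|e|}\pm\bx^e$ in $\mathcal L$. By \eqref{eq.cert} and \eqref{eq.adm}, $\sE[\Sigma]\ge0$ for every admissible $\sE$. If also $\sE[h_n]\le h_n(\bz)$ for all $n$, then \eqref{eq.Sigma} gives
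\begin{equation}
\Pi(\bz)\big(\sE[\Phi]-\Phi(\bz)\big)\le\sum_n\alpha_n\big(\sE[h_n]-h_n(\bz)\big)\le0,
\end{equation}
which completes the proof. \hfill$\square$

\end{document}
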